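# The maximum principle for conditional McKean–Vlasov control from one exact identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Tangpi and Zhang proved a Pontryagin maximum principle for controlled diffusions that interact through their law conditioned on survival. We give a short proof of both the necessary and the sufficient condition, under their hypotheses. Both follow from one exact formula for the difference of two costs. The controlled law is never differentiated.

## 1. What is known and what is new

The main theorem of Carmona, Tangpi and Zhang [CTZ] is a maximum principle in the weak formulation. It consists of a necessary condition (their Theorem 2.6) and a converse under convexity (their Theorem 2.10). It allows hard killing, unbounded controls, a law-dependent drift, and coefficients that are merely measurable in the path. It builds on the principle of Cvitanić and Zhang [CZ], which has no mean field interaction.

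We know of no other proof of this theorem. The recent maximum principles [SS, HMP] differentiate the coefficients in the state variable. Höfer and Soner [HS] obtain a related first-order condition by a direct randomization argument. They work with strong solutions and Lipschitz dynamics, and require a law-dependent drift to be invertible in the control.

The proof of necessity in [CTZ] has four steps:

1. Establish stability of the law in the BMO norm (Proposition 4.1).
2. Construct a variation process as the solution of a linear McKean–Vlasov equation.
3. Show that this process gives the derivative, in every $L^r$, of the Girsanov density and its conditioned version (Proposition 4.3). This is the longest step, with seven error terms and a Grönwall argument.
4. Differentiate the cost and eliminate the variation process by duality (Theorem 4.5).

Sufficiency is proved by a separate computation.

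**The new proof removes the variation process, its convergence theorem, and the BMO stability estimate.** It rests on three observations.

- Multiplying the adjoint equation by the density of a competing control gives an exact formula for the difference of costs (Proposition 7).
- The conclusion is pointwise, so bounded perturbations suffice, even around an unbounded control. For these, the contraction that constructs the controlled law also shows that it moves by $O(\varepsilon)$.
- In terms of the unnormalized law of the survivors, the mean field terms in the formula form a Taylor remainder. This remainder is $o(\varepsilon)$ in general and nonnegative under convexity.

As a by-product, sufficiency holds without the pointwise bounds on measure derivatives and the lower bounds on costs in [CTZ, Assumption 2.9(v)]. We do not treat the existence of optimal controls or the applications in [CTZ].

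Cost increment formulas go back to Weierstrass and Rozonoer [R]; see [PS] for a recent account. Comparing controls by Girsanov's theorem and martingale representation is also classical [DV]. Meng, Shi and Tang [MST] used an increment formula to avoid variational equations for smooth systems interacting through expectations. Our contribution is to carry out this idea under the hypotheses of [CTZ]. No result of [CTZ] is used. The routine estimate (6) and Lemma 6 are proved essentially as they are there.

## 2. Setting and statement

Let $(\Omega,\mathcal F,P)$ carry a $d$-dimensional Brownian motion $W$ and an independent initial value $\xi$, with the augmented filtration they generate. Write $X^t=X_{\cdot\wedge t}$, where $X$ is the strong solution of $dX_t=\sigma(t,X^t)\,dW_t$, $X_0=\xi$. Let $\tau$ be its exit time from an open set $\mathcal O$, and assume $P(T<\tau)>0$. Put
$$I_t=\mathbf 1_{\{t<\tau\}},\qquad S=C([0,T];\mathcal O),\qquad \langle\psi,\nu\rangle=\int\psi\,d\nu .$$
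The action set $A\subset\mathbb R^k$ is closed, convex and contains $0$. Replacing $\mathbb R^k$ by the span of $A$, we may assume that $A$ has nonempty interior.

The normalized drift $\beta=\sigma^{-1}b$ and the running cost $f$ are measurable, nonanticipative functions of $(t,x,a,\mu,p)$. Here $x$ is a path, $a\in A$, $\mu\in\mathcal P(S)$ and $p\in(0,1]$. The terminal cost $g$ is a measurable function of $(x,\mu,p)$.

**We identify $(\mu,p)$ with the sub-probability measure $\nu=p\mu$.** For $Q\sim P$, the conditional law and the survival probability are then encoded by
$$\nu_t(Q)=Q(X^t\in\cdot\,,\ t<\tau).$$

A *control* is a progressive $A$-valued process, set to $0$ from time $\tau$ on. It is *admissible*, written $\alpha\in\mathbb A$, if there is a probability $P^\alpha\sim P$ such that
$$\frac{dP^\alpha}{dP}=\mathcal E\Big(\int I_t\,\beta(\Theta^\alpha_t)\,dW_t\Big)_T,\qquad \Theta_t^\alpha=\big(t,X^t,\alpha_t,\nu_t(P^\alpha)\big),\tag{1}$$
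and $E^\alpha\int_0^T|\alpha_t|^2dt<\infty$. Then $W^\alpha=W-\int I_t\beta(\Theta_t^\alpha)\,dt$ is a $P^\alpha$-Brownian motion. The cost is
$$J(\alpha)=E^\alpha[\Gamma^\alpha],\qquad \Gamma^\alpha=\int_0^TI_tf(\Theta^\alpha_t)\,dt+I_Tg(\Theta^\alpha_T).$$

A progressive process $u$ is in $\mathrm{BMO}(Q)$ if $E^Q[\int_\varrho^T|u_t|^2dt\mid\mathcal F_\varrho]$ is bounded uniformly over stopping times $\varrho\le T$. Let $\mathbb A_{\rm BMO}$ be the set of controls in $\mathrm{BMO}(P)$.

The Le Cam distance is defined by
$$d_{LC}(\mu,\mu')^2=\frac12\int\frac{(d\mu-d\mu')^2}{d\mu+d\mu'} .$$
It satisfies $d_{LC}^2\le\frac12|\mu-\mu'|(S)\le1$. If $\mu'\ll\mu$, it also satisfies $d_{LC}\le\|d\mu'/d\mu-1\|_{L^2(\mu)}$.

### Hypotheses

These are Assumptions 2.2 and 2.4 of [CTZ], with the normalization of their Remark 2.5. Fix $\mu^0\in\mathcal P(S)$.

**(A1)** The process $\beta(t,X^t,0,\mu^0,1)$ is essentially bounded, and
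$$|\beta(t,x,a,\mu,p)-\beta(t,x,a',\mu',p')|\le L\big(|a-a'|+d_{LC}(\mu,\mu')+|p-p'|\big).$$

**(A2)** Each $\varphi\in\{\beta,f,g\}$ has measurable, nonanticipative derivatives $\varphi_a(\theta)$, $\varphi_p(\theta)$ and $\varphi_\mu(\theta;y)$, $y\in S$. Here $\theta=(a,\mu,p)$, and $(t,x)$ is suppressed. They are continuous in $\theta$, with total variation on $\mathcal P(S)$, and $\langle\varphi_\mu(\theta),\mu\rangle=0$. With $\theta^\lambda=(1-\lambda)\theta+\lambda\theta'$,
$$\varphi(\theta')-\varphi(\theta)=\int_0^1\Big[\varphi_a(\theta^\lambda)(a'-a)+\langle\varphi_\mu(\theta^\lambda),\mu'-\mu\rangle+\varphi_p(\theta^\lambda)(p'-p)\Big]d\lambda .$$

**(A3)** The random variable
$$\Xi=\int_0^TI_t|f(t,X^t,0,\mu^0,1)|\,dt+I_T|g(X,\mu^0,1)|$$
has moments of all orders under $P$. For some nonincreasing $M:(0,1]\to(0,\infty)$,
$$|f_a|\le M(p)(1+|a|),\qquad \|f_\mu\|_{L^2(\mu)}+|f_p|\le M(p)(1+|a|^2),\qquad \|g_\mu\|_{L^2(\mu)}+|g_p|\le M(p).$$

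### The adjoint equation

Define the Hamiltonian and the derivative with respect to $\nu$ by
$$h(\cdot,z)=f+\beta\cdot z,\qquad \partial\varphi(\theta;y)=\frac1p\,\varphi_\mu(\theta;y)+\varphi_p(\theta).$$
The adjoint equation of a control $\alpha$ is
$$Y_t=I_T\big(g(\Theta^\alpha_T)+K^g(X)\big)+\int_t^TI_s\big(f(\Theta^\alpha_s)+K_s(X^s)\big)ds-\int_t^TZ_s\,dW^\alpha_s,\tag{2}$$
where, for $y\in S$,
$$K_s(y)=E^\alpha\big[I_s\,\partial h(\Theta^\alpha_s,Z_s;y)\big],\qquad K^g(y)=E^\alpha\big[I_T\,\partial g(\Theta^\alpha_T;y)\big].$$
This is the equation of [CTZ], because $K_s(y)=E^\alpha[h_\mu(\Theta_s^\alpha,Z_s;y)\mid s<\tau]+E^\alpha[I_sh_p(\Theta^\alpha_s,Z_s)]$.

### The theorems

**Theorem 1 (necessity).** *Assume (A1)–(A3). Every $\alpha\in\mathbb A_{\rm BMO}$ is admissible, $P^\alpha$ is unique, and (2) has a unique solution $(Y,Z)$ in $L^2(dt\otimes P^\alpha)$. If $\alpha$ minimizes $J$ over $\mathbb A_{\rm BMO}$, then $dt\otimes P$-a.e. on $\{t<\tau\}$,*
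$$h_a(\Theta_t^\alpha,Z_t)\cdot(e-\alpha_t)\ge0\qquad\text{for all }e\in A.\tag{3}$$
*Consequently,*
$$E^\alpha\int_0^{T\wedge\tau}h_a(\Theta^\alpha_t,Z_t)\cdot(\alpha'_t-\alpha_t)\,dt\ge0\qquad\text{for all }\alpha'\in\mathbb A_{\rm BMO}.$$
*If moreover $h$ is convex in $a$, then $\alpha_t$ minimizes $a\mapsto h(t,X^t,a,\nu_t(P^\alpha),Z_t)$ over $A$, a.e. on $\{t<\tau\}$.*

For the converse we add a convexity hypothesis.

**(C)** The drift $\beta$ is independent of $\nu$ and affine in $a$. The running cost is $f=f^1(t,x,a)+f^2(t,x,\nu)$, where $f^1-\frac m2|a|^2$ is convex in $a$ for some $m\ge0$. The maps $\nu\mapsto\int g(x,\nu)\,\nu(dx)$ and $\nu\mapsto\int f^2(t,x,\nu)\,\nu(dx)$ are convex.

The last condition is the *$p$-convexity* of [CTZ]. As there, its integrals are understood to be finite at the laws being compared.

**Theorem 2 (sufficiency).** *Assume (A1)–(A3) and (C). Let $\alpha\in\mathbb A_{\rm BMO}$ minimize the Hamiltonian as in the last sentence of Theorem 1. Then, with $\mathcal H$ denoting relative entropy,*
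$$J(\alpha')-J(\alpha)\ \ge\ \frac m2E^{\alpha'}\!\int_0^{T\wedge\tau}|\alpha'_t-\alpha_t|^2dt\ \ge\ \frac m{L^2}\,\mathcal H(P^{\alpha'}\,\|\,P^\alpha)\tag{4}$$
*for every $\alpha'\in\mathbb A_{\rm BMO}$. If $\Xi$ is bounded, (4) holds for every $\alpha'\in\mathbb A$.*

This contains [CTZ, Theorem 2.10]. Under their Assumption 2.9(v), either $A$ is bounded, so that $\mathbb A=\mathbb A_{\rm BMO}$, or $\Xi$ is bounded.

### Standard tools

Besides basic stochastic calculus, we use two textbook facts. Let $u\in\mathrm{BMO}(P)$ and $Q^u=\mathcal E(\int u\,dW)_T\,P$.

**(B)** [K, Chapters 2–3] The measure $Q^u$ is a probability equivalent to $P$, and $\mathrm{BMO}(Q^u)=\mathrm{BMO}(P)$. For some $q>1$, we have $dQ^u/dP\in L^q(P)$ and $dP/dQ^u\in L^q(Q^u)$. By Hölder's inequality, the same random variables therefore have moments of all orders under $P$ and under $Q^u$. The variable $\int_0^T|u_t|^2dt$ is one of them.

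**(MR)** [JS, Theorem III.5.24] Every square-integrable $Q^u$-martingale is its initial value plus a stochastic integral against $W-\int u\,dt$.

## 3. A Taylor expansion of the coefficients

In this section all masses are at least some $p_*>0$. Constants may depend on $p_*$, but not on $(t,x)$. Put $w(a)=1+|a|^2$ if $\varphi=f$, and $w=1$ if $\varphi\in\{\beta,g\}$. Then
$$|\varphi_a|+|\varphi_p|+\|\varphi_\mu\|_{L^2(\mu)}+\|\partial\varphi\|_{L^2(\nu)}\le Cw(a).\tag{5}$$
For $f$ and $g$, this is (A3). For $\beta$, it says that a Lipschitz function has bounded derivatives. This is clear for $\beta_a$ and $\beta_p$. For $\beta_\mu$ it is used without proof in [CTZ], and we verify it in the Appendix.

Since $\mu^\lambda\ge\min(\lambda,1-\lambda)(\mu+\mu')$ and $\min(\lambda,1-\lambda)^{-1/2}$ is integrable, Cauchy–Schwarz in (A2) gives
$$|\varphi(a,\nu')-\varphi(a,\nu)|\le Cw(a)\big(d_{LC}(\mu,\mu')+|p-p'|\big).\tag{6}$$
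Together with the bound on $f_a$, this shows that if $P^\alpha(T<\tau)\ge p_*$, then
$$\int_0^TI_t|f(\Theta_t^\alpha)|\,dt+I_T|g(\Theta^\alpha_T)|\le\Xi+C\Big(1+\int_0^T|\alpha_t|^2dt\Big).\tag{7}$$

For $\nu'=\rho\nu$, write $[\nu'|\nu]=\|\rho-1\|_{L^4(\nu)}$. The identity $d\mu'/d\mu-1=\big(p(\rho-1)+p-p'\big)/p'$ gives
$$|p'-p|\le[\nu'|\nu],\qquad d_{LC}(\mu,\mu')\le\Big\|\frac{d\mu'}{d\mu}-1\Big\|_{L^4(\mu)}\le\frac2{p_*}[\nu'|\nu].\tag{8}$$

**Lemma 3.** *Let $\varphi\in\{\beta,f,g\}$, and suppose that $|a^\varepsilon-a|+[\nu^\varepsilon|\nu]\le C_0\varepsilon$ for $0<\varepsilon\le1$. Then, for each $(t,x)$,*
$$\varphi(a^\varepsilon,\nu^\varepsilon)-\varphi(a,\nu)=\varphi_a(a,\nu)(a^\varepsilon-a)+\langle\partial\varphi(a,\nu),\nu^\varepsilon-\nu\rangle+o(\varepsilon).$$
*Each of the four terms is bounded by $C\varepsilon w(a)$, where $C$ depends only on $C_0$, $p_*$ and the data.*

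*Proof.* Apply (A2) with $\theta'=(a^\varepsilon,\mu^\varepsilon,p^\varepsilon)$. By (8), $|p^\varepsilon-p|\le C\varepsilon$, and $\mu^\varepsilon-\mu$ has a density of norm at most $C\varepsilon$ in $L^4(\mu)$. Since $\mu^\lambda\ge(1-\lambda)\mu$, (5) gives
$$\|\varphi_\mu(\theta^\lambda)\|_{L^2(\mu)}\le Cw(a)(1-\lambda)^{-1/2}.$$
The integrand in (A2) is therefore at most $C\varepsilon w(a)(1-\lambda)^{-1/2}$ in absolute value. Together with (5), this proves the stated bounds.

Fix $\lambda<1$. As $\varepsilon\to0$, the functions $\varphi_\mu(\theta^\lambda)$ converge pointwise to $\varphi_\mu(\theta)$ and stay bounded in $L^2(\mu)$. Hence they converge in $L^{4/3}(\mu)$. By Hölder's inequality and dominated convergence in $\lambda$, replacing $\theta^\lambda$ by $\theta$ throughout (A2) costs $o(\varepsilon)$.

Finally, $\langle\varphi_\mu,\mu\rangle=0$ gives
$$\langle\partial\varphi,\nu^\varepsilon-\nu\rangle=\frac{p^\varepsilon}p\langle\varphi_\mu,\mu^\varepsilon-\mu\rangle+\varphi_p\,(p^\varepsilon-p),$$
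and $p^\varepsilon/p=1+O(\varepsilon)$. ∎

## 4. The state and adjoint equations

**Lemma 4.** *Let $B$ be a Brownian motion under $Q\sim P$. Let $R=\mathcal E(\int\gamma\,dB)$ and $Q'=R_TQ$, where $|\gamma_t|\le c(t)\le\bar c$ and $c$ is deterministic. Then*
$$[\nu_t(Q')|\nu_t(Q)]\le\|R_t-1\|_{L^4(Q)}\le C(\bar c,T)\Big(\int_0^tc(s)^2ds\Big)^{1/2}.$$

*Proof.* The first inequality is Jensen's, because
$$\frac{d\nu_t(Q')}{d\nu_t(Q)}(y)=E^Q[R_t\mid X^t=y,\ t<\tau].\tag{9}$$
For the second, note that $E^QR_s^4\le e^{6\bar c^2T}$ and $R_t-1=\int_0^tR\gamma\,dB$. The Burkholder–Davis–Gundy and Minkowski inequalities give $\|R_t-1\|_4^2\le C\int_0^tc(s)^2\|R_s\|_4^2\,ds$. ∎

Formula (9) holds for any density process $R$, whether or not $\gamma$ is bounded.

**Lemma 5.** *Fix $\alpha\in\mathbb A_{\rm BMO}$. There are $p_*,C>0$ such that every control $\alpha'$ with $\|\alpha'-\alpha\|_\infty\le1$ is admissible, has a unique law $P^{\alpha'}$, and satisfies $P^{\alpha'}(T<\tau)\ge p_*$ and*
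$$\Big\|\frac{dP^{\alpha'}}{dP^\alpha}-1\Big\|_{L^4(P^\alpha)}+\sup_t\,[\nu_t(P^{\alpha'})|\nu_t(P^\alpha)]\le C\|\alpha'-\alpha\|_\infty .$$

*Proof.* The process $u_t=I_t\beta(t,X^t,\alpha_t,\mu^0,1)$ is in $\mathrm{BMO}(P)$. Let $\mathcal V$ be the set of progressive $v$ with $\|v-u\|_\infty\le3L$. It is complete for the distance $\|v-v'\|_\kappa=\operatorname{ess\,sup}_{t,\omega}e^{-\kappa t}|v_t-v'_t|$. For $v\in\mathcal V$, Cauchy–Schwarz gives
$$Q^v(T<\tau)\ge e^{-9L^2T}Q^u(T<\tau)^2=:p_*>0 .$$

By (A1), the map
$$\Psi^{\alpha'}(v)_t=I_t\,\beta\big(t,X^t,\alpha'_t,\nu_t(Q^v)\big)$$
sends $\mathcal V$ into itself, and the drift of any solution of (1) for $\alpha'$ lies in $\mathcal V$. So solutions of (1) correspond to fixed points of $\Psi^{\alpha'}$.

Apply Lemma 4 to $Q^v$ and $Q^{v'}$, with $c(s)=\min(6L,e^{\kappa s}\|v-v'\|_\kappa)$. By (8) and (A1),
$$\|\Psi^{\alpha'}(v)-\Psi^{\alpha'}(v')\|_\kappa\le C\kappa^{-1/2}\|v-v'\|_\kappa ,$$
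with $C$ independent of $\kappa$ and $\alpha'$. Choose $\kappa$ so that $C\kappa^{-1/2}\le\frac12$. There is then a unique fixed point $v^{\alpha'}$, and $\alpha'$ is admissible by (B).

Since $\|\Psi^{\alpha'}(v)-\Psi^{\alpha}(v)\|_\kappa\le L\|\alpha'-\alpha\|_\infty$, the fixed points satisfy $\|v^{\alpha'}-v^\alpha\|_\kappa\le2L\|\alpha'-\alpha\|_\infty$. One more application of Lemma 4 gives the estimate. ∎

From now on, fix $\alpha\in\mathbb A_{\rm BMO}$. Write $Q,E,B,\Theta,\Gamma,\nu_t$ for $P^\alpha,E^\alpha,W^\alpha,\Theta^\alpha,\Gamma^\alpha,\nu_t(P^\alpha)$. Primes denote the same objects for a second control $\alpha'$.

**Lemma 6.** *Equation (2) has a unique solution in $L^2(dt\otimes Q)$.*

*Proof.* For progressive $z\in L^2(dt\otimes Q)$, define $K^z$ as $K$ with $z$ in place of $Z$. Minkowski's inequality and (5) give
$$\|I_tK^z_t(X^t)\|_{L^2(Q)}\le E\big[I_t\|\partial h(\Theta_t,z_t)\|_{L^2(\nu_t)}\big]\le CE\big[1+|\alpha_t|^2+|z_t|\big].\tag{10}$$
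In the same way, $I_TK^g(X)\in L^2(Q)$ and
$$\|I_t(K^z_t-K^{z'}_t)(X^t)\|_{L^2(Q)}^2\le CE|z_t-z'_t|^2 .$$

Replace $K$ by $K^z$ in (2). By (7), (10) and (B), the terminal value and the time integral of the absolute value of the driver lie in $L^2(Q)$. So (MR) gives a unique solution $(Y,Z)$ of this modified equation. For two inputs, Itô's formula applied to $e^{\kappa t}|\delta Y_t|^2$ gives
$$E\int_0^Te^{\kappa t}\big(\kappa|\delta Y_t|^2+|\delta Z_t|^2\big)dt\le E\int_0^Te^{\kappa t}\Big(\kappa|\delta Y_t|^2+\frac C\kappa|\delta z_t|^2\Big)dt .$$
Hence $z\mapsto Z$ is a contraction for large $\kappa$. ∎

The data in (2) are $\mathcal F_{T\wedge\tau}$-measurable. Thus $Y$ is stopped at $\tau$ and $Z$ vanishes afterwards, as in the convention of [CTZ].

## 5. The identity and the proof of necessity

**Proposition 7.** *If $\alpha'\in\mathbb A$ and $dQ'/dQ\in L^2(Q)$, then*
$$\boxed{\,J(\alpha')-J(\alpha)=E'[\Delta]-E[\Lambda]\,}\tag{11}$$
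*where*
$$\begin{aligned}
\Delta&=\int_0^TI_t\big(h(\Theta'_t,Z_t)-h(\Theta_t,Z_t)\big)dt+I_T\big(g(\Theta'_T)-g(\Theta_T)\big),\\
\Lambda&=\int_0^TI_t\big\langle\partial h(\Theta_t,Z_t),\nu'_t-\nu_t\big\rangle dt+I_T\big\langle\partial g(\Theta_T),\nu'_T-\nu_T\big\rangle .
\end{aligned}$$

*Proof.* Since $L^2(Q)\subset L^1(Q')$, both $\Gamma$ and $\Gamma'$ are $Q'$-integrable by (7). The density process of $Q'$ with respect to $Q$ is
$$R=1+\int R\gamma\,dB,\qquad \gamma_t=I_t\big(\beta(\Theta'_t)-\beta(\Theta_t)\big).$$
At time $0$, equation (2) reads
$$\Gamma+N=Y_0+\int_0^TZ_t\,dB_t,\qquad N=\int_0^TI_tK_t(X^t)\,dt+I_TK^g(X).$$
Multiply by $R_T-1$ and take expectations. The term $Y_0$ drops out because $R_0=1$, and Itô's isometry gives
$$(E'-E)[\Gamma]+(E'-E)[N]=E\int_0^TR_t\,\gamma_t\cdot Z_t\,dt=E'\int_0^T\gamma_t\cdot Z_t\,dt .$$

By the definitions of $\nu_t$, $\nu_t'$, $K$ and $K^g$,
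$$(E'-E)[N]=\int_0^T\langle K_t,\nu_t'-\nu_t\rangle\,dt+\langle K^g,\nu'_T-\nu_T\rangle=E[\Lambda].$$
Fubini's theorem applies here by (5) and (10), since (9) gives $\|d\nu_t'/d\nu_t\|_{L^2(\nu_t)}\le\|R_T\|_{L^2(Q)}$. Therefore
$$J(\alpha')-J(\alpha)=E'[\Gamma'-\Gamma]+(E'-E)[\Gamma]=E'\Big[\Gamma'-\Gamma+\int_0^T\gamma_t\cdot Z_t\,dt\Big]-E[\Lambda].$$
The last bracket under $E'$ is $\Delta$. ∎

**Proof of Theorem 1.** Lemmas 5 and 6 give the first assertion. Suppose now that $\alpha$ is optimal. Fix $e\in A$ and put
$$G_t=h_a(\Theta_t,Z_t),\qquad \eta_t=I_t\,\mathbf 1_{\{G_t\cdot(e-\alpha_t)<0\}}\,\frac{e-\alpha_t}{1+|e-\alpha_t|}.$$
Then $|\eta|\le1$. By convexity of $A$, we have $\alpha^\varepsilon=\alpha+\varepsilon\eta\in\mathbb A_{\rm BMO}$ for $0<\varepsilon\le1$. Let $R^\varepsilon,\Delta^\varepsilon,\Lambda^\varepsilon$ correspond to $\alpha'=\alpha^\varepsilon$.

By Lemma 5, $\|R_T^\varepsilon-1\|_{L^2(Q)}\le C\varepsilon$, and Lemma 3 applies at each $(t,\omega)$ with uniform constants. Hence
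$$|\Delta^\varepsilon|+|\Lambda^\varepsilon|\le C\varepsilon V,\qquad V=1+\int_0^T\big(|\alpha_t|^2+|Z_t|\big)dt\in L^2(Q),$$
and, by dominated convergence in $t$,
$$\frac{\Delta^\varepsilon-\Lambda^\varepsilon}\varepsilon\longrightarrow\int_0^TG_t\cdot\eta_t\,dt\qquad\text{a.s.}$$
Identity (11) now gives
$$0\le\frac{J(\alpha^\varepsilon)-J(\alpha)}\varepsilon=E\Big[\frac{\Delta^\varepsilon-\Lambda^\varepsilon}\varepsilon\Big]+E\Big[(R^\varepsilon_T-1)\frac{\Delta^\varepsilon}\varepsilon\Big]\longrightarrow E\int_0^TG_t\cdot\eta_t\,dt .$$
Indeed, the first term converges by dominated convergence, and the second is $O(\varepsilon)$ by Cauchy–Schwarz.

By construction $G\cdot\eta\le0$, with strict inequality wherever $t<\tau$ and $G_t\cdot(e-\alpha_t)<0$. That set is therefore null. Letting $e$ run through a countable dense subset of $A$ proves (3).

For the integral inequality, take $e=\alpha'_t$ in (3) and integrate. The integral is finite by (B), because $|G|\le C(1+|\alpha|+|Z|)$. For convex $h$, (3) is the first-order criterion for a minimum over $A$. ∎

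## 6. Proof of sufficiency

**Step 1: bounded densities.** Let $\alpha'\in\mathbb A$ have $dQ'/dQ$ bounded. Fix $t$ with $E|\alpha_t|^2<\infty$, and set
$$\nu^\varepsilon=(1-\varepsilon)\nu_t+\varepsilon\nu_t',\qquad F(\nu)=I_tf^2(t,X^t,\nu).$$
The convexity in (C) says that
$$(1-\varepsilon)E[F(\nu^\varepsilon)]+\varepsilon E'[F(\nu^\varepsilon)]\le(1-\varepsilon)E[F(\nu_t)]+\varepsilon E'[F(\nu'_t)].$$
Rearranging,
$$(1-\varepsilon)\,E\Big[\frac{F(\nu^\varepsilon)-F(\nu_t)}\varepsilon\Big]\le E'\big[F(\nu_t')-F(\nu^\varepsilon)\big].$$
Increments of $F$ are increments of $I_tf(t,X^t,\alpha_t,\cdot)$, and $[\nu^\varepsilon|\nu_t]\le C\varepsilon$ by (9). So Lemma 3 and dominated convergence give
$$E\big[I_t\langle\partial f(\Theta_t),\nu_t'-\nu_t\rangle\big]\le E'\big[F(\nu_t')-F(\nu_t)\big].$$
The same argument applies to $g$. Also $\partial h=\partial f$, since $\beta$ does not depend on $\nu$.

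Because $\alpha_t$ minimizes an $m$-strongly convex function over $A$,
$$I_t\big(h(\Theta'_t,Z_t)-h(\Theta_t,Z_t)\big)\ge\frac m2|\alpha'_t-\alpha_t|^2+F(\nu'_t)-F(\nu_t).$$
Inserting these inequalities into (11) gives the first inequality of (4).

**Step 2: stopping.** Let $\alpha'$ be as in Theorem 2, and let $R$ be the density process of $Q'$ with respect to $Q$. Put $T_n=T\wedge\inf\{t:R_t\ge n\}$. Let $\alpha^n$ equal $\alpha'$ up to $T_n$ and $\alpha$ afterwards.

Since $\beta$ does not depend on $\nu$, the control $\alpha^n$ is admissible, with $P^{\alpha^n}=R_{T_n}Q$. This density is bounded, so Step 1 gives
$$J(\alpha^n)-J(\alpha)\ge\frac m2E'\int_0^{T_n}|\alpha'_t-\alpha_t|^2dt .$$
By monotone convergence, it remains to show that $J(\alpha^n)\to J(\alpha')$. Write
$$J(\alpha^n)=E'[U_n],\qquad U_n=E[\Gamma^{\alpha^n}\mid\mathcal F_{T_n}].$$

Almost surely, $T_n=T$ for all large $n$, and then $U_n=\Gamma^{\alpha^n}$. Also $P^{\alpha^n}\to Q'$ in total variation, so the survival probabilities are bounded below. By (6), $U_n\to\Gamma'$ almost surely. By (7) and the fact that $\alpha\in\mathrm{BMO}(Q)$,
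$$|U_n|\le\sup_tE[\Xi\mid\mathcal F_t]+C\Big(1+\int_0^T|\alpha_t'|^2dt\Big).$$
The right side is $Q'$-integrable. This is immediate if $\Xi$ is bounded, and follows from Doob's inequality and (B) if $\alpha'\in\mathbb A_{\rm BMO}$. Dominated convergence gives $J(\alpha^n)\to J(\alpha')$.

**Step 3: entropy.** We may assume $m>0$, so the middle term of (4) is finite. With $\gamma$ as in Proposition 7, we have $|\gamma|\le L|\alpha'-\alpha|$ and
$$\log R_T=\int_0^T\gamma_t\,dW_t^{\alpha'}+\frac12\int_0^T|\gamma_t|^2dt .$$
Taking the $Q'$-expectation gives the second inequality of (4). ∎

## Appendix. The bound on $\beta_\mu$

Fix $(t,x,a,p)$, and let $\varphi(\mu)$ be one coordinate of $\beta$. We show that (A1) and (A2) imply $\|\varphi_\mu(\mu)\|_{L^2(\mu)}\le L$. Formula (A2) identifies the derivative only almost everywhere along a segment, so we first work at a random point near $\mu$.

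Let $(\mathcal G_n)$ be increasing finite $\sigma$-algebras that generate the Borel sets of $S$. Enumerate as $(u_i)$ the functions $v-\langle v,\mu\rangle$, where $v$ is rational-valued and $\mathcal G_n$-measurable for some $n$. Given $0<\delta<\frac12$, choose $c_i>0$ with $\sum_ic_i\|u_i\|_\infty\le\delta$. Let the $s_i$ be independent and uniform on $[-c_i,c_i]$, and put
$$\mu_s=\Big(1+\sum_is_iu_i\Big)\mu .$$

Changing only $s_i$, by an amount $r$, moves $\mu_s$ by at most $|r|\,\|u_i\|_{L^2(\mu)}$ in $d_{LC}$. By (A2), the function $s_i\mapsto\varphi(\mu_s)$ is an indefinite integral of $\int\varphi_\mu(\mu_s)u_i\,d\mu$. So (A1), Lebesgue's differentiation theorem and Fubini's theorem give, for almost every $s$,
$$\Big|\int\varphi_\mu(\mu_s)\,u_i\,d\mu\Big|\le L\|u_i\|_{L^2(\mu)}\qquad\text{for all }i .$$
Fix such an $s$. The conditional expectation of $\varphi_\mu(\mu_s)\in L^1(\mu)$ given any $\mathcal G_n$ then has $\mu$-variance at most $L^2$. By martingale convergence, so does $\varphi_\mu(\mu_s)$ itself.

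Now let $\delta\to0$. Then $\mu_s\to\mu$ in total variation, so $\varphi_\mu(\mu_s)\to\varphi_\mu(\mu)$ pointwise. Apply Fatou's lemma to
$$\operatorname{Var}_\mu\psi=\frac12\iint|\psi(y)-\psi(y')|^2\,\mu(dy)\,\mu(dy').$$
This gives $\operatorname{Var}_\mu\varphi_\mu(\mu)\le L^2$. Since $\varphi_\mu(\mu)$ is centered, the claim follows. ∎

## References

[CTZ] R. Carmona, L. Tangpi, K. Zhang, *Conditional McKean–Vlasov control*, arXiv:2510.06543 (2025).

[CZ] J. Cvitanić, J. Zhang, *Contract Theory in Continuous-Time Models*, Springer, 2013.

[DV] M. H. A. Davis, P. Varaiya, *Dynamic programming conditions for partially observable stochastic systems*, SIAM J. Control 11 (1973), 226–261.

[HMP] Y. Hafsi, S. Mekkaoui, H. Pham, *Stochastic maximum principle for McKean–Vlasov control with discrete path dependence*, arXiv:2609.04588 (2026).

[HS] F. Höfer, H. M. Soner, *Optimal control and potential games in the mean field*, arXiv:2408.00733 (2024).

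[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[K] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Mathematics 1579, Springer, 1994.

[MST] Q. Meng, Q. Shi, M. Tang, *Maximum principle of forward-backward stochastic differential system of mean-field type with observation noise*, arXiv:1708.05663 (2017).

[PS] N. Pogodaev, M. Staritsyn, *Super-duality and necessary optimality conditions of order "infinity" in optimal control theory*, arXiv:2502.01274 (2025).

[R] L. I. Rozonoer, *L. S. Pontryagin's maximum principle in the theory of optimum systems I*, Automation and Remote Control 20 (1959).

[SS] J. B. Spille, W. Stannat, *A novel approach to Peng's maximum principle for McKean–Vlasov stochastic differential equations*, arXiv:2602.12006 (2026).
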